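# Which Higgs spectra are consistent with a given $M_W$ measurement?

Claude

*Autonomous unpublished manuscript*

## Abstract

The CDF and LHC values of the $W$ boson mass disagree, and what they imply for extra Higgs doublets has mostly been studied with scans and benchmarks. We treat the problem analytically at one loop, for any number $N$ of doublets, with arbitrary mixing and CP violation. Assuming that $W$ and $Z$ cannot decay into scalar pairs, we prove upper and lower bounds on the shift $\Delta M_W$ that involve only the scalar masses and their couplings to $WW$. The upper bound gives the exact maximum over all mixings for any fixed spectrum, which is found by sorting the masses. In the CP-conserving two-doublet model with inverted hierarchy and $M_{H^\pm}\ge M_H$, we show that $M_A\ge M_{H^\pm}$ implies $\Delta M_W<[7.2+106\sin^2(\beta-\alpha)]$ MeV. For the opposite ordering, the CMS measurement requires $(M_{H^\pm}-M_H)(M_{H^\pm}-M_A)<(64\ \text{GeV})^2$, and this bound extends to $N$ doublets. We also find that a charged Higgs lighter than all neutral states can reproduce the CDF value, contrary to an earlier conclusion.

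## 1 Introduction

The $W$ boson mass is one of the most sensitive probes of mass splittings in the Higgs sector. The CDF [1] and CMS [2] collaborations have reported

$$M_W^{\rm CDF}=80.4335\pm0.0094\ \text{GeV},\qquad M_W^{\rm CMS}=80.3602\pm0.0099\ \text{GeV}.$$

We compare them with the Standard Model (SM) value used in Ref. [3],

$$M_W^{\rm SM}=80.357\ \text{GeV},$$

which we keep fixed. The $2\sigma$ windows for the shift $\Delta M_W$ are then $[57.7,\,95.3]$ MeV for CDF and $[-16.6,\,23.0]$ MeV for CMS. Our theorems apply to any window.

Abouabid et al. [3] scanned the Two-Higgs Doublet Model (2HDM) with inverted hierarchy, in which the heavier CP-even state $H$ is the 125 GeV boson. They concluded that the CDF value excludes $M_{H^\pm}=M_A$, makes $H^\pm$ the heaviest scalar, and requires $M_{H^\pm}>161$ GeV. Lee et al. [4] obtained the range 144–455 GeV in type I. The normal hierarchy has been analysed in Refs. [5–7], and full one-loop and leading two-loop predictions are given in Refs. [8, 9].

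For $N$ doublets, the one-loop formulae are due to Grimus, Lavoura, Ogreid and Osland [10]. They contain $O(N^2)$ mixing parameters, so applications have relied on special spectra and mixing patterns [11]. To our knowledge, their maximum over all mixings has not been determined.

Here we determine it. The key observation is that the squared couplings of the $Z$ to neutral scalars always form an average of pairings of those scalars. This follows from Edmonds' description of the perfect matching polytope [12].

Section 2 sets up the model and the formula for $M_W$. Section 3 proves the general bounds and applies them to the inverted hierarchy. We conclude in Section 4 and collect the remaining derivations in two appendices.

## 2 $M_W$ in the 2HDM and its $N$-doublet extension

Consider $N=n+1$ doublets with any scalar potential whose vacuum conserves electric charge. We work in the Higgs basis in which the charged fields are mass eigenstates:

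$$\Phi_0=\begin{pmatrix}G^+\\ (v+\varphi+iG^0)/\sqrt2\end{pmatrix},\qquad \Phi_a=\begin{pmatrix}H_a^+\\ (\rho_a+i\eta_a)/\sqrt2\end{pmatrix},\quad a=1,\dots,n .$$

The charged states have squared masses $x_1\le\dots\le x_n$. The $2n+1$ neutral mass eigenstates $S_b$ have squared masses $y_b$, and one of them is $H$, with $y_H=M_H^2$. An orthogonal matrix relates the two bases:

$$\varphi=\sum_b\kappa_bS_b,\qquad \rho_a=\sum_bR_{ab}S_b,\qquad \eta_a=\sum_bI_{ab}S_b .$$

Thus $\kappa_b$ is the $S_bWW$ coupling in SM units, and alignment means $\kappa_H^2=1$. The squared $WH_a^\pm S_b$ couplings and the $ZS_bS_{b'}$ couplings are proportional, respectively, to

$$P_{ab}=R_{ab}^2+I_{ab}^2,\qquad J_{bb'}=\sum_a(R_{ab}I_{ab'}-I_{ab}R_{ab'}).$$

We write $w=M_W^2$, $z=M_Z^2$, $c^2=w/z=1-s^2$ and $d=c^2-s^2$. With $\tau=t(1-t)$ and all $t$ integrals taken over $[0,1]$, define

$$\begin{aligned}
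\Delta_q(x,y)&=tx+(1-t)y-\tau q,\\
\Phi_q(x,y)&=x\ln x+y\ln y-\frac q3-2\int\Delta_q\ln\Delta_q\,dt,\\
\Psi_q(x,y)&=\Phi_q(x,y)+4y\int\ln\Delta_q\,dt .
\end{aligned}$$

At $q=0$, $\Phi_q$ is the familiar function $F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy$. The scalar contributions to the self-energies [10] can be written as

$$\begin{aligned}
\Sigma_W(q)&=-\frac{g^2}{64\pi^2}\Big[\sum_{a,b}P_{ab}\Phi_q(x_a,y_b)+\sum_b\kappa_b^2\Psi_q(y_b,w)\Big],\\
\Sigma_Z(q)&=-\frac{g^2}{64\pi^2c^2}\Big[\sum_{b<b'}J_{bb'}^2\Phi_q(y_b,y_{b'})+d^2\sum_a\Phi_q(x_a,x_a)+\sum_b\kappa_b^2\Psi_q(y_b,z)\Big],\\
\Sigma_\gamma'(0)&=-\frac{e^2}{48\pi^2}\sum_a\ln x_a .
\end{aligned}$$

We have omitted terms that cancel in $\Delta r$ or in the SM subtraction. The shift is $\Delta M_W=-M_Ws^2\Delta r/(2d)$, where, after that subtraction,

$$\Delta r=\Sigma'_\gamma(0)-\frac{c^2}{s^2}\Big[\frac{\Sigma_Z(z)}z-\frac{\Sigma_W(w)}w\Big]+\frac{\Sigma_W(0)-\Sigma_W(w)}w .$$

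Collecting terms gives

$$\frac{\Delta M_W}{K}=\sum_{a,b}P_{ab}\mathcal W(x_a,y_b)-\sum_{b<b'}J_{bb'}^2\mathcal Z(y_b,y_{b'})-\sum_a\mathcal C(x_a)+\sum_b\kappa_b^2\big[\mathcal E(y_b)-\mathcal E(y_H)\big],\tag{1}$$

with $K=\alpha_0/(32\pi s^2d\,M_W)$ and

$$\begin{aligned}
\mathcal W&=s^2\Phi_0+d\,\Phi_w,\qquad\mathcal Z=c^2\Phi_z,\\
\mathcal C(x)&=c^2d^2\Phi_z(x,x)-\tfrac43s^4w\ln x,\\
\mathcal E(y)&=s^2\Psi_0(y,w)+d\,\Psi_w(y,w)-c^2\Psi_z(y,z).
\end{aligned}$$

Equation (1) includes $S$, $T$ and $U$ with their full momentum dependence. The unit of mass in the logarithms drops out. One aligned doublet contributes $KD$, where

$$D(x;y,y')=\mathcal W(x,y)+\mathcal W(x,y')-\mathcal Z(y,y')-\mathcal C(x).$$

For numerical values we take $M_Z=91.1876$ GeV, $M_H=125.09$ GeV and $\alpha_0^{-1}=137.036$. Then

$$s^2=0.22344,\qquad d=0.55312,\qquad Kw=47.20\ \text{MeV},\qquad Kc^2=5.676\times10^{-6}\ \text{GeV}^{-1}.$$

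The following properties are proved in Appendix A.

**Lemma 1.** *Let $\sqrt x\ge60$ GeV. Suppose that the two masses in each $\mathcal W$ sum to more than $M_W$, and those in each $\mathcal Z$ to more than $M_Z$. Then:*

1. *The mixed second derivatives of $\mathcal W$ and $\mathcal Z$ are negative.*
2. *If $y'\le x$, then $D(x;y,y')$ is strictly decreasing in $y$.*
3. *The function $2\mathcal W(x,y)-\mathcal C(x)$ increases with $x$ for $x\ge y$. The function $\mathcal Z(x,x)-\mathcal C(x)$ also increases with $x$.*
4. *$\mathcal E$ is strictly decreasing, and $K[\mathcal E(0)-\mathcal E(y_H)]=105.6$ MeV.*
5. *If $y,y'\le x$, then $D(x;y,y')>c^2(\sqrt x-\sqrt y)(\sqrt x-\sqrt{y'})$.*
6. *$KD(x;x,0)$ decreases for $x\ge y_H$. At $x=y_H$ it lies between 7.1 and 7.2 MeV.*

## 3 Results and discussions

We impose the following conditions throughout.

- $\Delta M_W$ is the one-loop shift (1). As usual, corrections to muon decay suppressed by lepton Yukawa couplings are neglected.
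- Any two neutral masses sum to more than $M_Z$. Any charged mass and any neutral mass sum to more than $M_W$.
- The charged masses are at least 60 GeV.

No Yukawa type or CP symmetry is assumed unless stated. Unitarity, flavour and collider constraints can only shrink the parameter space, so the bounds remain valid when they are added. Statements of optimality refer to the conditions above.

For each neutral state $S_b$, remove it from the spectrum and order the remaining squared masses as $u_1\le\dots\le u_{2n}$. Define

$$\begin{aligned}
X_b^+&=\sum_{a=1}^nD(x_{n+1-a};u_{2a-1},u_{2a})+\mathcal E(y_b)-\mathcal E(y_H),\\
X_b^-&=\sum_{a=1}^n\big[\mathcal W(x_a,u_{2a-1})+\mathcal W(x_a,u_{2a})-\mathcal Z(u_a,u_{2n+1-a})-\mathcal C(x_a)\big]+\mathcal E(y_b)-\mathcal E(y_H).
\end{aligned}$$

These quantities depend only on the masses. Our main result is the following.

**Theorem 1.** *For every $N$ and every mixing,*

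$$K\sum_b\kappa_b^2X_b^-\;\le\;\Delta M_W\;\le\;K\sum_b\kappa_b^2X_b^+ .\tag{2}$$

*For each $b$, the upper bound is attained by a mixing with $\kappa_b^2=1$. So is the lower bound if the charged states are degenerate. For $N=2$, both bounds are equalities at every mixing.*

The exact maximum for a fixed spectrum is therefore $K\max_bX_b^+$. With the observed Higgs aligned, it is $KX_H^+$. To reach it, one pairs the new neutral states in order of mass and gives the lightest pair the heaviest charged partner.

*Proof.* We bound the first two sums in Eq. (1) separately.

*Step 1: the $W$ couplings.* The matrix with rows $\kappa_b^2$, $R_{ab}^2$ and $I_{ab}^2$ consists of the squared entries of an orthogonal matrix, so it is doubly stochastic. By Birkhoff's theorem [13] it is a convex combination of permutation matrices. Each permutation assigns one neutral state to $\varphi$ and two to each charged state. Those that assign $S_b$ to $\varphi$ have total weight $\kappa_b^2$.

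For $x\le x'$ and $u\le u'$, Lemma 1(1) gives

$$\mathcal W(x,u)+\mathcal W(x',u')\le\mathcal W(x,u')+\mathcal W(x',u).$$

Repeated exchanges show that the sum of $\mathcal W$ over an assignment is smallest when the charged and neutral masses are in the same order. It is largest when they are in opposite orders. These are the $\mathcal W$ terms of $X_b^-$ and $X_b^+$.

*Step 2: the $Z$ couplings.* Add an index $0$ for $G^0$, with $J_{0b}=-J_{b0}=\kappa_b$ and $J_{00}=0$. The enlarged $2N\times2N$ matrix represents multiplication of the neutral components by $i$. It is therefore antisymmetric and orthogonal.

Edmonds' theorem [12] concerns symmetric weights $p_{ij}\ge0$ on the edges of a graph. It states that they form a convex combination of perfect matchings if and only if

$$\sum_jp_{ij}=1\ \text{ for every vertex }i,\qquad \sum_{i\notin V,\ j\in V}p_{ij}\ge1\ \text{ for every vertex set $V$ of odd size}.$$

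Take $p_{ij}=J_{ij}^2$ on the complete graph with $2N$ vertices. The first condition follows from orthogonality.

For the second, the block $J_{VV}$ is antisymmetric and of odd order, so it has a unit null vector $\xi$. Extend $\xi$ by zero outside $V$. Then $J\xi$ is a unit vector supported outside $V$, and the Cauchy–Schwarz inequality gives

$$1=\sum_{i\notin V}\Big(\sum_{j\in V}J_{ij}\xi_j\Big)^2\le\sum_{i\notin V,\ j\in V}J_{ij}^2 .$$

Hence $J_{ij}^2$ is a convex combination of pairings. Those that pair $G^0$ with $S_b$ have total weight $J_{0b}^2=\kappa_b^2$.

*Step 3: the extreme pairings.* Take any four of the neutral squared masses, label them $u_1\le u_2\le u_3\le u_4$, and write $\mathcal Z_{ij}=\mathcal Z(u_i,u_j)$. Integrate the mixed derivative of $\mathcal Z$ over $[u_1,u_4]\times[u_2,u_3]$ and over $[u_1,u_2]\times[u_3,u_4]$. Lemma 1(1) applies on both rectangles and gives

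$$\mathcal Z_{12}+\mathcal Z_{34}\le\mathcal Z_{13}+\mathcal Z_{24}\le\mathcal Z_{14}+\mathcal Z_{23}.$$

In any pairing, we can therefore join the two lightest states, and join their former partners, without increasing the sum of $\mathcal Z$. Similarly, we can join the lightest and heaviest states without decreasing it. By induction, the sum is smallest for the pairs $(u_{2a-1},u_{2a})$ and largest for the pairs $(u_a,u_{2n+1-a})$.

Both decompositions give the case $S_b$ the same weight $\kappa_b^2$. Inserting the extremes into Eq. (1) proves Eq. (2).

*Step 4: equality.* Put $\varphi=S_b$, and let the states $u_{2a-1}$ and $u_{2a}$ be the neutral components of the doublet with charged squared mass $x_{n+1-a}$. This gives $KX_b^+$. It is realised by $n$ unmixed inert doublets, for each of which $m_{22}^2$, $\lambda_4$ and $\lambda_5$ set the three masses freely.

If the charged states are degenerate, the $\mathcal W$ sum does not depend on the assignment, and the pairs $(u_a,u_{2n+1-a})$ give $KX_b^-$. For $N=2$ we have $X_b^-=X_b^+$. ∎

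We do not claim that the lower bound is attained for nondegenerate charged states. For three aligned doublets, the exact minimum in that case is derived in Appendix B.

The same argument applies to the effective mixing angle. In alignment, the mixing-dependent part of $-\Delta\sin^2\theta_{\rm eff}$ is a positive multiple of $\sum P_{ab}F-\sum J_{bb'}^2\Phi_z$ [10]. The mixing that maximises $M_W$ therefore also minimises $\sin^2\theta_{\rm eff}$.

A first consequence of Theorem 1 is an optimal limit on how light the spectrum can be.

**Corollary 1.** *In alignment, let all new scalar masses lie in $[m,M]$, with $m\ge60$ GeV. The maximum of $\Delta M_W$ over masses and mixings is*

$$(N-1)\,KD(M^2;m^2,m^2).$$

*Proof.* By Theorem 1 it suffices to maximise one $D$. Lemma 1(1) gives

$$2D(x;y,y')\le D(x;y,y)+D(x;y',y'),$$

so we may take $y=y'$. If $y>x$, the second part of Lemma 1(3) gives $D(x;y,y)\le D(y;x,x)$, so we may take $y\le x$. Now lower $y$ to $m^2$ by Lemma 1(2), and raise $x$ to $M^2$ by Lemma 1(3). ∎

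For example, take $N=2$ and $m=62.5$ GeV. By the table in Appendix A, the CDF window is out of reach for $M\le135$ GeV and is reached for $M=137$ GeV. The higher limits of Refs. [3, 4] also use collider constraints, and this number does not replace them.

We turn to the inverted hierarchy, where the lower bound in Eq. (2) restricts the splittings from above.

**Theorem 2.** *Suppose that no neutral state heavier than $H$ couples to $WW$. Suppose also that the lightest charged mass $M_0$ is at least as large as every neutral mass. Remove the lightest neutral state with $\kappa_b\ne0$, and call the remaining neutral masses $m_1\le\dots\le m_{2n}$. Then, for every $N$ and every such mixing,*

$$\Delta M_W\ge K\sum_{a=1}^nD(M_0^2;m_a^2,m_{2n+1-a}^2)>Kc^2\sum_{a=1}^n(M_0-m_a)(M_0-m_{2n+1-a}).\tag{3}$$

*The first inequality is saturated by an aligned model with degenerate charged states.*

*Proof.* Since $\sum_bP_{ab}=2$, each $x_a$ enters Eq. (1) through

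$$\sum_bP_{ab}\big[\mathcal W(x_a,y_b)-\tfrac12\mathcal C(x_a)\big].$$

By Lemma 1(3), lowering every $x_a$ to $M_0^2$ at fixed mixing cannot increase $\Delta M_W$. Theorem 1 then gives a lower bound with

$$X_b^-=\sum_aD(M_0^2;u_a,u_{2n+1-a})+\mathcal E(y_b)-\mathcal E(y_H).$$

For each $b$ with $\kappa_b\ne0$, Lemma 1(4) gives $\mathcal E(y_b)\ge\mathcal E(y_H)$. Also $u_j\le m_j^2$ for every $j$, because $S_b$ is at least as heavy as the state removed in the statement. Lemma 1(2) now gives the first inequality, and Lemma 1(5) gives the second. Saturation follows from Theorem 1. ∎

Under these hypotheses, the CMS window implies

$$\sum_{a=1}^n(M_0-m_a)(M_0-m_{2n+1-a})<\frac{23.0\ \text{MeV}}{Kc^2}<(64\ \text{GeV})^2 .\tag{4}$$

Every term is nonnegative. Adding doublets or mixing them cannot hide large splittings of this sign.

For the model of Ref. [3], both orderings of $A$ and $H^\pm$ can be controlled.

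**Theorem 3.** *In the CP-conserving 2HDM, let $M_h<M_H\le M_{H^\pm}$ and $\epsilon=\sin^2(\beta-\alpha)$. Then $\Delta M_W$ is strictly decreasing in $M_A$. Moreover:*

*(a) If $M_A\ge M_{H^\pm}$, then $\Delta M_W<(7.2+106\,\epsilon)$ MeV. At $\epsilon=0$ the supremum exceeds 7.1 MeV.*

*(b) If $M_A\le M_{H^\pm}$, then*

$$\Delta M_W>KD(M_{H^\pm}^2;M_H^2,M_A^2)>Kc^2(M_{H^\pm}-M_H)(M_{H^\pm}-M_A).$$

*The first bound in (b) is the exact infimum over $M_h$, at every $\epsilon$.*

*Proof.* Put $x=M_{H^\pm}^2$. Since $\kappa_A=0$ and $\kappa_h^2=\epsilon$, Theorem 1 gives

$$\frac{\Delta M_W}K=(1-\epsilon)D(x;y_h,y_A)+\epsilon\big[D(x;y_H,y_A)+\mathcal E(y_h)-\mathcal E(y_H)\big].$$

As $y_h,y_H\le x$, both $D$ terms decrease with $y_A$, by Lemma 1(2).

In case (a), each $D$ term increases if we first lower $y_A$ to $x$ and then lower the CP-even mass to zero. Each is thus at most $D(x;x,0)$, and Lemma 1(4) and 1(6) give the bound. At $\epsilon=0$, the supremum is approached for $M_A=M_{H^\pm}=M_H$ and $M_h\to0$.

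In case (b), Lemma 1(2) and 1(4) show that the right-hand side strictly decreases with $y_h$. Its limit as $y_h\to y_H$ is $D(x;y_H,y_A)$. Lemma 1(5) completes the proof. ∎

The scan of Ref. [3] covers $\epsilon\le1/4$, for which part (a) gives $\Delta M_W<34$ MeV. Thus, for $M_{H^\pm}\ge M_H$, the CDF value excludes the whole half-plane $M_A\ge M_{H^\pm}$. Escaping this conclusion would need $\epsilon>0.47$.

With the CMS value, part (b) limits the splitting from above. It gives $M_{H^\pm}-M_A<24$ GeV at $M_{H^\pm}=300$ GeV, and less than 11 GeV at $M_{H^\pm}=500$ GeV, for all $M_h$ and $\epsilon$.

The hypothesis $M_{H^\pm}\ge M_H$ cannot be dropped. Consider

$$M_{H^\pm}=82\ \text{GeV},\quad M_h=120\ \text{GeV},\quad M_A=500\ \text{GeV},\quad\epsilon=0,\quad m_{12}^2=M_h^2\sin\beta\cos\beta .$$

This point lies in the parameter ranges of Ref. [3], and Appendix A gives $72.4<\Delta M_W/\text{MeV}<72.9$. That is inside the CDF window. It is also inside the window of Ref. [3], which is centred on 80.4435 GeV.

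The quartic couplings are $\lambda_1=\lambda_2=0.26$, $\lambda_3=0.005$, $\lambda_4=4.14$ and $\lambda_5=-3.89$. The potential is bounded from below, and the largest scalar scattering eigenvalue is $\lambda_3+2\lambda_4-3\lambda_5=19.9<8\pi$.

So $M_W$ does not exclude a charged Higgs lighter than all neutral states, contrary to the reason given in Ref. [3]. This is the analogue of the second branch known in the normal hierarchy [5, 6]. We have not tested the point against direct searches, which may exclude it.

CP conservation is also essential. If the third neutral state is degenerate with $H^\pm$ but has $\kappa_3\ne0$, Eq. (2) contains $\kappa_3^2D(x;y_h,y_H)$. By Lemma 1(5) this grows like $M_{H^\pm}^2$, while $\mathcal E$ falls only logarithmically. This agrees with the known breaking of custodial symmetry by CP violation [14].

## 4 Conclusion

We have determined the largest one-loop shift of $M_W$ that a given scalar spectrum can produce, for any number of Higgs doublets and any mixing. We have also obtained a lower bound, which is optimal for degenerate charged states. Both bounds are linear in the squared couplings of the neutral scalars to $WW$.

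In the CP-conserving inverted 2HDM with $M_{H^\pm}\ge M_H$, the positive splitting that Ref. [3] inferred from a scan follows from an explicit inequality. For a lighter charged Higgs, $M_W$ admits a second branch. With the CMS measurement, our bounds give the upper limit (4) on the splittings, for any $N$.

These statements hold at one loop and with the scalar decays of $W$ and $Z$ closed. Two-loop corrections can matter for large quartic couplings [9] and are not included. The exact minimum for nondegenerate charged states remains open for $N\ge4$, and for $N=3$ away from alignment.

## Appendix A

Since $tx+(1-t)y\ge\tau(\sqrt x+\sqrt y)^2$, we have $\Delta_q>0$ whenever $\sqrt q<\sqrt x+\sqrt y$. Differentiation gives

$$\partial_x\Phi_q=-2\int t\ln\frac{\Delta_q}x\,dt,\qquad\partial_x\partial_y\Phi_q=-2\int\frac{\tau}{\Delta_q}\,dt,\qquad\partial_q\Phi_q=2\int\tau\ln\Delta_q\,dt .$$

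Define

$$\chi(r)=\sum_{k\ge1}\frac{r^k}{k(k+1)},\qquad\sigma_q(x,y)=2\int\tau\,\chi\Big(\frac{\tau q}{\Delta_0}\Big)dt .$$

Integrating the third derivative formula in $q$ gives $\Phi_q=F+2q\int\tau\ln\Delta_0\,dt-q\sigma_q$. Hence

$$\begin{aligned}
D(x;y,y')={}&c^2f+w\big[2d\,\ell(x,y)+2d\,\ell(x,y')-2\ell(y,y')\big]\\
&+w\big[\sigma_z(y,y')+d^2\sigma_z(x,x)-d\,\sigma_w(x,y)-d\,\sigma_w(x,y')\big],
\end{aligned}\tag{A1}$$

where

$$f=F(x,y)+F(x,y')-F(y,y'),\qquad\ell(u,u')=\int\tau\ln\frac{\Delta_0(u,u')}x\,dt .$$

Termwise integration gives $\sigma_q(x,0)=\sum_ka_k(q/x)^k$ and $\sigma_q(x,x)=\sum_kb_k(q/x)^k$, with

$$a_k=\frac2{k(k+1)(k+2)(k+3)},\qquad b_k=\frac{2\,[(k+1)!]^2}{k(k+1)(2k+3)!}\le a_k .$$

**Proof of Lemma 1.**

(1) This follows from the formula for $\partial_x\partial_y\Phi_q$ and $d>0$.

(2) Since $s^2+d=c^2$,

$$\partial_yD=-2\int t\big[s^2\ln\Delta_0(y,x)+d\ln\Delta_w(y,x)-c^2\ln\Delta_z(y,y')\big]dt .$$

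For $y'\le x$ we have $\Delta_0(y,x)>\Delta_w(y,x)>\Delta_z(y,y')$, so the bracket is positive.

(3) Let $\Lambda(r)=-\int\ln(1-\tau r)\,dt$, which obeys $r/6\le\Lambda(r)\le r/[6(1-r/4)]$. By (1), $\partial_x\mathcal W(x,y)$ is at least its value at $y=x$, which is $d\Lambda(w/x)$. Also

$$\mathcal C'(x)=2c^2d^2\Lambda(z/x)-\frac{4s^4w}{3x}.$$

Therefore

$$\partial_x[2\mathcal W-\mathcal C]\ge\frac w{3x}\Big[d+4s^4-\frac{d^2}{1-z/(4x)}\Big].$$

For $\sqrt x\ge60$ GeV the bracket exceeds $0.752-0.725>0$. The derivative of $\mathcal Z(x,x)-\mathcal C(x)$ is $2c^2(1-d^2)\Lambda(z/x)+4s^4w/(3x)$, which is positive.

(4) For $V=w$ or $z$,

$$\partial_y\Psi_q(y,V)=\int t\Big[\frac{4V}{\Delta_q}-2\ln\frac{\Delta_q}y\Big]dt .$$

This increases with $q$. At $q=V$ it depends only on $r=y/V$, and we call it $e(r)$. Then $\mathcal E'(y)<c^2[e(y/w)-e(y/z)]$, so it suffices to show that $e$ decreases.

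With $u=1-t$ and $\varrho=tr/(tr+u^2)$, we find

$$e'(r)=-\frac2{r^2}\int(2\varrho^2-u^2\varrho)\,dt .$$

For $r\ge1$ we have $t\le\varrho\le1$, so the integral is at least $2/3-1/3>0$. For $r\le1$ we have $u^2\varrho\le rt$. Moreover, at $u=\sqrt r\,\nu$ with $0\le\nu\le1$, we have $\varrho\ge(1-\nu)/(1+\nu^2)$. The integral is then at least $(\pi/2-1)\sqrt r-r/2>0$.

Direct integration gives, for $y<4w$,

$$\mathcal E(y)-\mathcal E(0)=w\big[s^2\psi_0(y/w)+d\,\psi(y/w)-\psi(y/z)\big],$$

where

$$\begin{aligned}
\psi_0(r)&=\frac r2+\frac{3r\ln r}{r-1},\\
\psi(r)&=\Big(3r-r^2+\frac{r^3}6\Big)\ln r+2r-\frac{r^2}3+4\Big(1-\frac r3+\frac{r^2}{12}\Big)\sqrt{r(4-r)}\,\arccos\frac{\sqrt r}2 .
\end{aligned}$$

At $y=y_H$, the three function values are $5.7326$, $9.8427$ and $8.9622$. The bracket is $-2.237$, which gives the stated 105.6 MeV.

(5) We first show that $D>c^2f$. We have

$$\partial_y(D-c^2f)=-2\int t\Big[d\ln\Big(1-\frac{\tau w}{\Delta_0(y,x)}\Big)-c^2\ln\Big(1-\frac{\tau z}{\Delta_0(y,y')}\Big)\Big]dt .$$

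This is negative, because $d<c^2$, $w<z$ and $y'\le x$. Raising $y$ and then $y'$ to $x$ gives

$$D-c^2f\ge D(x;x,x)=w\big[(1+d^2)\sigma_z(x,x)-2d\,\sigma_w(x,x)\big]>0 .$$

Next set $x=1$, and use

$$F(x,y)=\frac12\int_0^\infty k^2\Big(\frac1{k+x}-\frac1{k+y}\Big)^2dk .$$

It gives

$$f=(1-y)(1-y')\Big\langle\frac k{k+y}\,\frac k{k+y'}\Big\rangle,$$

where the average is over the probability measure $dk/(1+k)^2$. Both factors increase with $k$. By Chebyshev's integral inequality, the average of their product is at least the product of their averages. Finally,

$$(1-y)\Big\langle\frac k{k+y}\Big\rangle=1+\frac{y\ln y}{1-y}\ge1-\sqrt y,$$

since $\ln(1/y)\le y^{-1/2}-y^{1/2}$ for $y\le1$. Restoring $x$ proves the claim. It is a rigorous counterpart of the approximation $f\simeq\frac43(\sqrt x-\sqrt y)(\sqrt x-\sqrt{y'})$ of Ref. [15].

(6) Since $\ell(x,0)=-5/36$, Eq. (A1) gives

$$\frac{D(x;x,0)}w=\frac{5s^2}9+\sum_{k\ge1}\frac{a_k(z^k-dw^k)+b_k(d^2z^k-dw^k)}{x^k}.$$

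Each numerator is at least $b_k(1-d)^2w^k>0$, so the function decreases with $x$. At $x=y_H$, the constant and the first three terms are $0.12413$, $0.02307$, $0.00312$ and $0.00062$. The remainder is less than $2a_4(z/x)^4/(1-z/x)<0.00082$. Multiplying by $Kw$ gives a value between 7.1 and 7.2 MeV. ∎

**Numerical values.** For $r=u/u'<1$,

$$\ell(u,u')=\frac16\ln\frac{u'}x-\frac5{36}+\frac r{3(1-r)^2}+\frac{r^2(3-r)\ln r}{6(1-r)^3},$$

while $\ell(u,u)=\frac16\ln(u/x)$. For equal masses we evaluate $\sigma_q$ from its series. Otherwise we use

$$\frac q{15(x+y)}\le\sigma_q(x,y)\le\frac13\,\chi\Big(\frac q{(\sqrt x+\sqrt y)^2}\Big).$$

The left inequality follows from $\chi(r)\ge r/2$ and Jensen's inequality. The right one follows from $\Delta_0\ge\tau(\sqrt x+\sqrt y)^2$. The three terms of Eq. (A1), multiplied by $K$ and given in MeV, are:

| $(\sqrt x,\sqrt y,\sqrt{y'})$ in GeV | $f$ term | $\ell$ term | $\sigma$ term | $KD$ |
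|---|---|---|---|---|
| (135, 62.5, 62.5) | 38.69 | 14.74 | 2.72 to 3.25 | 56.1 to 56.7 |
| (137, 62.5, 62.5) | 40.81 | 15.09 | 2.75 to 3.27 | 58.6 to 59.2 |
| (82, 120, 500) | 89.38 | −16.85 | −0.1 to 0.3 | 72.4 to 72.9 |

## Appendix B

We derive the exact minimum for three aligned doublets, with new neutral squared masses $u_1,\dots,u_4$.

Let $\omega_a=R_aI_a^T-I_aR_a^T$, so that $J=\omega_1+\omega_2$ and $P_{ab}=-(\omega_a^2)_{bb}$. Changing the sign of one field leaves Eq. (1) unchanged, so we may fix the orientation. The standard decomposition of a two-plane in four dimensions then gives

$$\omega_1+\omega_2=\sum_ip_iL_i^+,\qquad\omega_1-\omega_2=\sum_ip'_iL_i^- .$$

Here $p$ and $p'$ are arbitrary unit three-vectors. The matrices are $L_1^\pm=e_{12}\pm e_{34}$, $L_2^\pm=e_{13}\pm e_{42}$ and $L_3^\pm=e_{14}\pm e_{23}$, where $e_{ij}$ are the elementary antisymmetric matrices.

Let $\theta_{ib}=+1$ for $b\in\{1,i+1\}$ and $\theta_{ib}=-1$ otherwise. The diagonal of $-L_i^+L_j^-$ is $\delta_{ij}\theta_{ib}$. Since $\omega_1\omega_2=\omega_2\omega_1=0$, it follows that

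$$P_{1b}-P_{2b}=\sum_i\theta_{ib}\,p_ip_i',\qquad P_{1b}+P_{2b}=1 .$$

Define

$$\gamma_i=\frac12\sum_b\theta_{ib}\big[\mathcal W(x_1,u_b)-\mathcal W(x_2,u_b)\big],$$

and let $\zeta_i$ be the sum of $\mathcal Z$ over the pair $\{1,i+1\}$ and its complement. The mixing-dependent part of Eq. (1) is $\sum_i(\gamma_ip_ip_i'-\zeta_ip_i^2)$. Minimising over $p'$ and putting $t_i=p_i^2$ gives

$$\frac{\min\Delta M_W}K=\frac12\sum_{a,b}\mathcal W(x_a,u_b)-\mathcal C(x_1)-\mathcal C(x_2)-\max_{t_i\ge0,\ \sum t_i=1}\Big[\Big(\sum_i\gamma_i^2t_i\Big)^{1/2}+\sum_i\zeta_it_i\Big].$$

The parameter space $S^2\times S^2$ is connected, so every value between this minimum and $KX_H^+$ occurs.
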